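\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\head}[1]{\par\medskip\noindent{\bfseries\boldmath #1}\ }

\title{Flexibility of $M$-Scalar Curvature on Hilbert Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all $M$ above a universal constant, every Riemannian metric on every separable infinite dimensional Hilbert manifold can be enlarged by a factor at most $1+O(M^{-1/2})$ so that its scalar curvature on all tangent $M$-planes exceeds any given continuous function. For these $M$, this answers a question of Gromov and shows that the Geroch, Llarull and product inequalities for scalar curvature have no counterparts for $M$-scalar curvature in infinite dimensions.
\end{abstract}

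\section{$\Sc_M$ and $\Sc(P,Q)$}

A \emph{Hilbert manifold} is a separable metrizable $C^\infty$-manifold $X$ without boundary, modelled on the real separable infinite dimensional Hilbert space $H$. A \emph{Riemannian metric} $G$ on $X$ is a $C^\infty$-smooth (in the sense of Fr\'echet) field of inner products which define the topologies of the tangent spaces. Such a metric has a Levi-Civita connection and a curvature tensor, and we write
\[
R_G(a,b)=\operatorname{sect.curv}(a,b)\cdot|a\wedge b|_G^2,\qquad a,b\in T_x(X).
\]

Given finite dimensional subspaces $P,Q\subset T_x(X)$ with orthonormal bases $e_i$ and $f_j$, let
\[
\Sc_G(P,Q)=\sum_{i,j}R_G(e_i,f_j).
\]
This does not depend on the bases, since $R_G$ is quadratic in each argument. The \emph{$M$-scalar curvature} is the function
\[
\Sc_M(G)\colon\ P\mapsto\Sc_G(P,P),\qquad \dim(P)=M.
\]
By the Gauss equation, it equals the scalar curvature at $x$ of the germ of the submanifold $\exp_x(P)$, which is the definition in \cite[Section~7]{Gr}.

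Gromov asks there (Question~II) whether the upper bounds on scalar curvature for finite Riemannian products survive when the number of factors becomes infinite. As a test, he asks whether a metric $G$ on $H$ which is greater than the flat one can have $\Sc_M(G)\geq1$, where $M\geq 3$ is given. For large $M$ it can, and flatness plays no role.

\head{1.A. Flexibility theorem.} \emph{There are universal constants $M_0$ and $C_0$ with the following property. Let $(X,g)$ be a Riemannian Hilbert manifold, let $\sigma\colon X\to(0,\infty)$ be a continuous function and let $M\geq M_0$. Then $X$ carries a Riemannian metric $G$ such that
\[
g\leq G\leq\left(1+\frac{C_0}{\sqrt M}\right)g
\]
and
\[
\Sc_G(P,Q)\geq\sigma(x)\dim(P)\dim(Q)
\]
for all $x\in X$ and all subspaces $P,Q\subset T_x(X)$ of finite dimensions $\geq M$. In particular, $\Sc_{M'}(G)\geq\sigma$ for all $M'\geq M$.}

\medskip
No completeness and no curvature bounds are required of $g$. The proof occupies Sections~\ref{tail}--\ref{trans}. It gives a large $M_0$, which we do not estimate, and Gromov's test question remains open for $3\leq M<M_0$.

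\subsection*{Corollaries/Examples}

Let $M\geq M_0$.

\head{1.B$_1$. Hilbert space and Hilbert torus.} The space $H=\ell^2$ and the torus $\ell^2/\bigoplus_1^\infty\mathbb Z$ carry complete metrics with $\Sc_M\geq1$ which are greater than the flat ones. These metrics converge uniformly to the flat ones for $M\to\infty$.

\head{1.B$_2$. Spheres and infinite products.} No Riemannian Hilbert manifold $(X,g)$ admits a bound $\inf\Sc_M(G)\leq\mathrm{const}(X,g,M)$ for the metrics $G\geq g$. This applies to the unit sphere in $H$ and to the infinite Riemannian powers
\[
Y^\infty=\Bigl\{(y_1,y_2,\dots)\colon\ \sum\nolimits_i\operatorname{dist}(y_i,y_0)^2<\infty\Bigr\}
\]
of closed pointed manifolds $(Y,y_0)$, e.g., of $Y=S^2$. Thus Llarull's inequality and the product inequalities of \cite[\S5.A and \S5.C]{Gr} have no $\Sc_M$-analogues in infinite dimensions, even with non-sharp constants.

\head{1.B$_3$. Absence of topological obstructions.} Every Hilbert manifold carries a complete metric with $\Sc_M\geq1$.\footnote{It suffices to start with a complete $g$. If $X$ is a proper open subset of $H$, add ${\rm d}\lambda^2$ to the flat metric, where $\lambda$ is smooth and $\lambda\geq1/\operatorname{dist}(\cdot,H\setminus X)$. See Section~\ref{trans} for the embedding $X\subset H$ and for the existence of $\lambda$.} For instance, this holds for $Y\times H$, where $Y$ is any closed aspherical manifold.

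\head{1.B$_4$. Intermediate curvature.} The $m$-intermediate curvature of an $m$-plane $P$, as defined in \cite{BHJ}, is $\frac12\Sc(P,P)+\Sc(P,P^\perp)$. For the metrics in \S1.A and $m\geq M$, this series diverges to $+\infty$ at every $P$.

\head{1.C. Both $P$ and $Q$ must have dimensions $>1$.} Let $(X,G)$ be complete and connected, and let $\Sc_G(P,Q)\geq q$ for all lines $P$ and all $q$-planes $Q\perp P$. Then $\operatorname{diam}(X)\leq\pi$.

Indeed, by Ekeland's theorem \cite{Ek}, the points which can be joined with a given point by a minimizing geodesic are dense in $X$. The second variation formula, summed over $q$ parallel normal fields, bounds the lengths of these geodesics by $\pi$. In particular, \S1.B$_1$ fails for $M=2$.

\head{1.D. Comparison with finite dimensions.} If $\dim(X)=n<\infty$, then $\Sc_M$ is Labbi's $p$-curvature for $p=n-M$ \cite{La}, and its average over the $M$-planes is a positive multiple of the scalar curvature. Hence $\Sc_M\geq1$ is impossible on tori and for metrics $G\geq g_{\rm Eucl}$ on $\mathbb R^n$ \cite{SY,GL}. It is also subject to Llarull's inequality \cite{Ll}, now known for lengths without the spin condition \cite{WWXZ}, and to the recent bound on the Urysohn width \cite{OAI}. Lower bounds on scalar curvature pass to $C^0$-limits \cite{Gr14}, and the $h$-principles of Lohkamp \cite{Lo} go in the negative direction. The closest earlier results in the positive direction that we know are the metrics on products of tori with spheres found by Xu \cite{Xu} for $m$-intermediate curvature and by Chen and Zhang \cite{CZ} for sums of Ricci eigenvalues.

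\head{1.E. About the proof.} The metric $G$ is a rapidly oscillating perturbation of $g$ with two terms. The first term shears every tangent 2-plane. By the Gauss equation, this adds a positive amount to each of the $M^2$ summands in $\Sc(P,Q)$. Since the shear is a Hilbert--Schmidt operator, most of the accompanying errors add up only to $O(M^{3/2})$. The exception is one negative term of order $M^2$, which appears when $P$ and $Q$ lean toward the directions along which the shear varies. The second term of the perturbation bends these directions like a sphere and absorbs it.

The directions in question are remote coordinates, and how remote they are depends on the point. Such use of remote coordinates, and of maps with differentials of the form ``invertible plus finite rank'', is familiar from the topology of Hilbert manifolds \cite{Ku,EE}.

\section{Tail maps $V$ and $W$}\label{tail}

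We write $|\cdot|$ for Hilbert norms, including the Hilbert--Schmidt norm of an operator, and $\|\cdot\|$ for operator norms. The letter $C$ stands for universal constants, which may change from line to line.

Let $K$ be the Hilbert space of symmetric Hilbert--Schmidt operators on $H$. Since $K$ is separable and infinite dimensional, we can fix an isometry
\[
H=K\oplus K\oplus\cdots.
\]
Thus each component $a_n$ of a vector $a\in H$ is itself an operator on $H$.

Let $K'$ be the space of Hilbert--Schmidt operators $H\to K$, and let $Z$ be the Hilbert space of the sequences
\[
z=(z_1,z_2,\dots),\qquad z_n=(w_n,y_n)\in K\oplus K'.
\]
We identify $H$ with the subspace $\{y=0\}\subset Z$. The variables $y_n$ are passive parameters until Section~\ref{trans}. Set
\[
q_0=1,\qquad q_n=\frac{|z_n|^2}{1+|z_n|^2},\qquad
s_n=\sqrt{2^{-n}+|z_n|^2+q_{n-1}},\qquad \tau_n=\sum_{j\geq n}s_j^2 .
\]
These are smooth functions on $Z$,\footnote{The map $z\mapsto(|z_n|^2)$ is a continuous quadratic map to $\ell^1$, and $t\mapsto t/(1+t)$ is analytic near the non-negative sequences in the Banach algebra $\ell^1$ with coordinatewise multiplication.} and $\tau_n(z)$ decreases to zero for $n\to\infty$. The term $q_{n-1}$ prevents this sequence from dropping from a large value to a small one in a single step.

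\head{2.A. Window lemma.} \emph{At every $z\in Z$, the sum of $s_n^2$ over those $n$ where $\frac14\leq\tau_n\leq3$ is at least $\frac14$.}

\medskip\noindent\emph{Proof.} Let $m$ be the first index with $\tau_m\leq3$. We claim that $\tau_m\geq\frac12$. Otherwise $q_{m-1}<\frac12$, so that $m>1$ and $|z_{m-1}|^2<1$. Then $s_{m-1}^2<\frac52$ and $\tau_{m-1}<3$, contrary to the choice of $m$. If $m'$ is the first index with $\tau_{m'}<\frac14$, the sum in question equals $\tau_m-\tau_{m'}\geq\frac14$.\hfill$\square$

\medskip
Fix smooth functions $\alpha,\beta\colon\mathbb R\to[0,1]$ such that
\[
\alpha=1\ \text{on}\ [\tfrac14,3],\quad\operatorname{supp}\alpha\subset(\tfrac18,4),\qquad
\beta=1\ \text{on}\ (-\infty,4],\quad\operatorname{supp}\beta\subset(-\infty,5).
\]
Let $\theta_n=\alpha(\tau_n)s_n$ and $\beta_n=\beta(\tau_n)$, and define the \emph{tail maps}
\[
V\colon Z\to K,\quad V(z)=\sum_n\theta_nw_n,\qquad\text{and}\qquad
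W\colon Z\to H,\quad W(z)=(\beta_1w_1,\beta_2w_2,\dots).
\]
Every point of $Z$ has a neighbourhood on which $\tau_n<\frac18$, and hence $\theta_n=0$ and $\beta_n=1$, for all large $n$. Therefore $V$ and $W$ are smooth. By \S2.A and the inequality $|w_n|\leq s_n$,
\begin{equation}\label{size}
\tfrac14\leq\sum_n\theta_n^2\leq4,\qquad|V|\leq4,\qquad|W|^2\leq5.
\end{equation}

From now on fix $z$ and let $I=\{n\colon\tau_n(z)\leq5\}$. This set consists of all $n$ from some index on, and $\sum_{n\in I}s_n^2\leq5$. For $n\notin I$, the functions $\theta_n$ and $\beta_n$ vanish near $z$. Given $a=(a_n)\in Z$, let
\[
\tilde a_0=0,\qquad\tilde a_n=\frac{|a_n|}{\sqrt{1+|z_n|^2}},\qquad
[a]^2=\sum_{n\in I}\bigl(\tilde a_n^2+\tilde a_{n-1}^2\bigr).
\]
Then $[\,\cdot\,]$ is a seminorm, which depends on $z$. Since $q_n+q_{n-1}\leq s_n^2$, it satisfies
\begin{equation}\label{semi}
[a]\leq\sqrt2\,|a|\quad\text{for all }a,\qquad\text{and}\qquad
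[a]\leq\sqrt5\quad\text{if }|a_n|\leq|z_n|\text{ for all }n.
\end{equation}

\head{2.B. $C^2$-bounds.} \emph{The derivatives at $z$ satisfy, for all $a,b\in Z$,}
\[
|{\rm d}V(a)|+|{\rm d}W(a)|\leq C[a],\qquad
|{\rm d}^2V(a,b)|+|{\rm d}^2W(a,b)|\leq C[a][b].
\]

\noindent\emph{Proof.} All indices below belong to $I$, where $|z_n|^2\leq5$ and $|a_n|\leq3\tilde a_n$. Differentiating $s_n^2$ and using $|z_n|\leq s_n$ and $\sqrt{q_{n-1}}\leq s_n$, we get
\[
|{\rm d}(s_n^2)(a)|\leq Cs_n(\tilde a_n+\tilde a_{n-1}),\qquad
|{\rm d}^2(s_n^2)(a,b)|\leq C\bigl(\tilde a_n\tilde b_n+\tilde a_{n-1}\tilde b_{n-1}\bigr).
\]
Summation and the Cauchy--Schwarz inequality give $|{\rm d}\tau_n(a)|\leq C[a]$ and $|{\rm d}^2\tau_n(a,b)|\leq C[a][b]$. The same bounds follow for $\alpha(\tau_n)$ and $\beta_n$. Let
\[
\zeta_n(a)=\tilde a_n+\tilde a_{n-1}+s_n[a],\qquad\text{so that}\qquad\sum_{n}\zeta_n(a)^2\leq C[a]^2 .
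\]
Since ${\rm d}^2s_n={\rm d}^2(s_n^2)/2s_n-{\rm d}s_n\otimes{\rm d}s_n/s_n$, the Leibniz rule yields
\begin{equation}\label{theta}
|{\rm d}\theta_n(a)|\leq C\zeta_n(a),\qquad
|{\rm d}^2\theta_n(a,b)|\leq C\,\frac{\zeta_n(a)\zeta_n(b)}{s_n}.
\end{equation}
Denote the $K$-component of $a_n$ by $\bar a_n$. Then
\begin{align}
{\rm d}V(a)&=\sum_n\theta_n\bar a_n+\sum_n{\rm d}\theta_n(a)w_n,\label{dV}\\
{\rm d}^2V(a,b)&=\sum_n{\rm d}^2\theta_n(a,b)w_n+\sum_n{\rm d}\theta_n(a)\bar b_n+\sum_n{\rm d}\theta_n(b)\bar a_n,\label{ddV}\\
{\rm d}W(a)_n&=\beta_n\bar a_n+{\rm d}\beta_n(a)w_n,\label{dW}\\
{\rm d}^2W(a,b)_n&={\rm d}^2\beta_n(a,b)w_n+{\rm d}\beta_n(a)\bar b_n+{\rm d}\beta_n(b)\bar a_n.\notag
\end{align}
The bounds follow from $|w_n|\leq s_n$ and the Cauchy--Schwarz inequality.\hfill$\square$

\medskip
In the rest of this section and in Section~\ref{curv} we differentiate only along $H\subset Z$.

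\head{2.C. Differentials modulo Hilbert--Schmidt operators.} Define $B\colon H\to K$ and $N\colon H\to H$ by $Ba=\sum_n\theta_na_n$ and $(Na)_n=\beta_na_n$. Then $0\leq N\leq1$, and
\begin{gather}
{\rm d}V=B+F_V,\qquad{\rm d}W=N+F_W,\qquad|F_V|+|F_W|\leq C,\label{HS}\\
|B^\ast v|\geq\tfrac12|v|\quad\text{for }v\in K,\qquad|Ba|^2\leq4\langle Na,a\rangle\quad\text{for }a\in H.\label{B}
\end{gather}

Indeed, by \eqref{dV}, $F_V$ is the composition of two operators. The first is $a\mapsto({\rm d}\theta_n(a))\in\ell^2(I)$, which has norm $\leq C$ by \eqref{theta}. The second is $(t_n)\mapsto\sum t_nw_n$, whose squared Hilbert--Schmidt norm is $\sum_{n\in I}|w_n|^2\leq5$. By \eqref{dW}, $F_W$ is a sum of rank one operators with mutually orthogonal ranges and with norms $\leq C|w_n|$, $n\in I$. This proves \eqref{HS}. The inequalities \eqref{B} follow from \eqref{size}, since $(B^\ast v)_n=\theta_nv$, and since $\beta_n=1$ whenever $\theta_n\neq0$.

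\head{2.D. Frames.} Call $e_1,\dots,e_M\in H$ a \emph{frame} if
\[
|e_i|^2\geq\tfrac12\qquad\text{and}\qquad\sum_i\langle e_i,a\rangle^2\leq2|a|^2\quad\text{for all }a\in H.
\]
For instance, vectors which are orthonormal for an inner product between $\frac12\langle\cdot,\cdot\rangle$ and $2\langle\cdot,\cdot\rangle$ make a frame. If $e_i$ and $f_j$ are frames, then $|e_i|^2\leq2$, and Hilbert--Schmidt operators $A$ defined on $H$ and $A'$ defined on $H\otimes H$ satisfy
\begin{equation}\label{frame}
\sum_i|Ae_i|^2\leq2|A|^2,\qquad\sum_{i,j}|A'(e_i\otimes f_j)|^2\leq4|A'|^2,\qquad
\Bigl|\sum_ie_i\otimes e_i\Bigr|\leq2\sqrt M .
\end{equation}

\head{2.E. $M^{3/2}$-lemma.} \emph{Any two frames $e_i$, $f_j$ of $M$ vectors satisfy}
\[
\Bigl|\sum_{i,j}\langle{\rm d}^2V(e_i,e_i)f_j,f_j\rangle\Bigr|\leq CM^{3/2},\qquad
\Bigl|\sum_{i,j}\langle{\rm d}^2V(e_i,f_j)e_i,f_j\rangle\Bigr|\leq CM^{3/2}.
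\]

\noindent\emph{Proof.} The first sum is the Hilbert--Schmidt inner product of $\sum_i{\rm d}^2V(e_i,e_i)$, which has norm $\leq CM$, with $\sum_jf_j\otimes f_j$, which has norm $\leq2\sqrt M$.

Split the second sum according to the three terms in \eqref{ddV}. By \eqref{frame}, $\sum_{i,j}\langle w_ne_i,f_j\rangle^2\leq4s_n^2$. Hence, by \eqref{theta}, the first term contributes at most
\[
C\sum_{n\in I}\sum_{i,j}\frac{\zeta_n(e_i)\zeta_n(f_j)}{s_n}|\langle w_ne_i,f_j\rangle|
\leq C\sum_{n\in I}\Bigl(\sum_i\zeta_n(e_i)^2\Bigr)^{1/2}\Bigl(\sum_j\zeta_n(f_j)^2\Bigr)^{1/2}\leq CM .
\]
In the second term, fix $j$ and write $b=f_j$, with components $b_n\in K$. Then
\[
\sum_{i,n}{\rm d}\theta_n(e_i)^2\leq CM,\qquad
\sum_{i,n}\langle b_ne_i,b\rangle^2=\sum_{i,n}\langle e_i,b_nb\rangle^2\leq2\sum_n|b_n|^2|b|^2\leq8 .
\]
Thus $\bigl|\sum_{i,n}{\rm d}\theta_n(e_i)\langle b_ne_i,b\rangle\bigr|\leq C\sqrt M$, and summation over $j$ gives $CM^{3/2}$. The third term is the second one with the two frames interchanged.\hfill$\square$

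\section{Curvature of $1+\varepsilon V+c\,W\otimes W$}\label{curv}

Let $0<c\leq\varepsilon\leq\frac1{18}$ and let
\[
k=\varepsilon V+c\,W\otimes W\colon\ Z\to K,\qquad\text{so that}\qquad\|k\|\leq|k|\leq9\varepsilon\leq\tfrac12 .
\]
For $z\in Z$, define the \emph{model metric} $G^z$ on $H$ by
\[
G^z_\xi(a,b)=\langle(1+k(z+\xi))a,b\rangle,\qquad\xi\in H.
\]

\head{3.A. Formulas.} As in finite dimensions, the curvature of a metric $G$ on an open subset of $H$ is given, for constant vectors $a$ and $b$, by
\begin{equation}\label{R}
R_G(a,b)=L_G(a,b)+\langle G^{-1}\Gamma_G(a,b),\Gamma_G(a,b)\rangle-\langle G^{-1}\Gamma_G(a,a),\Gamma_G(b,b)\rangle .
\end{equation}
Here symmetric operators are identified with bilinear forms, and
\begin{gather*}
L_G(a,b)=\partial_a\partial_bG(a,b)-\tfrac12\partial_a^2G(b,b)-\tfrac12\partial_b^2G(a,a),\\
2\langle\Gamma_G(a,b),v\rangle=\partial_aG(b,v)+\partial_bG(a,v)-\partial_vG(a,b).
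\end{gather*}
Both $L$ and $\Gamma$ are linear in $G$. With the notation $D={\rm d}W$ and $a\odot b=\frac12(a\otimes b+b\otimes a)\in K$, we have
\begin{align}
2\Gamma_V(a,b)&={\rm d}V(a)b+{\rm d}V(b)a-({\rm d}V)^\ast(a\odot b),\label{GV}\\
2\Gamma_{W\otimes W}(a,b)&=\langle(D+D^\ast)a,b\rangle W+\langle W,b\rangle(D-D^\ast)a+\langle W,a\rangle(D-D^\ast)b,\label{GW}\\
L_{W\otimes W}(a,b)&=\langle Da,a\rangle\langle Db,b\rangle+\langle Da,b\rangle\langle Db,a\rangle\notag\\
&\quad-\langle Da,b\rangle^2-\langle Db,a\rangle^2+r(a,b).\label{LW}
\end{align}
The remainder $r$ collects the terms with ${\rm d}^2W$. By \S2.B, it satisfies
\[
|r(a,b)|\leq C\bigl(|\langle W,a\rangle|+|\langle W,b\rangle|\bigr)\qquad\text{for }|a|^2,|b|^2\leq2 .
\]

\head{3.B. Model inequality.} \emph{There are universal constants $M_0$ and $C_1$ such that, for $M\geq M_0$, the numbers
\[
\varepsilon=\frac{1200\,C_1}{\sqrt M},\qquad c=150\,C_1^2\varepsilon^2
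\]
satisfy $c\leq\varepsilon\leq\frac1{18}$, and $\Sc_{G^z}(P,Q)\geq M$ for all $z\in Z$ and all $M$-planes $P$, $Q$ at $\xi=0$.}

\medskip\noindent\emph{Proof.} For the moment let $c\leq\varepsilon\leq\frac1{18}$ be arbitrary, and write $G=G^z$. Let $e_i$ and $f_j$ be $G$-orthonormal bases of $P$ and $Q$. These are frames. Set
\[
n_P=\sum_i\langle Ne_i,e_i\rangle,\qquad n_Q=\sum_j\langle Nf_j,f_j\rangle,\qquad0\leq n_P,n_Q\leq2M .
\]
By \eqref{HS} and \eqref{frame},
\begin{equation}\label{aux}
\Bigl|\sum_i\langle De_i,e_i\rangle-n_P\Bigr|\leq C\sqrt M,\qquad
\sum_{i,j}\langle De_i,f_j\rangle^2\leq CM,\qquad\sum_i\langle W,e_i\rangle^2\leq10,
\end{equation}
and likewise with the two frames interchanged. We sum the three terms of \eqref{R} over the pairs $(a,b)=(e_i,f_j)$.

\smallskip
1. \emph{The linear term.} By \S2.E, $\sum_{i,j}L_V(e_i,f_j)\geq-CM^{3/2}$. By \eqref{LW} and \eqref{aux}, we have $\sum_{i,j}L_{W\otimes W}(e_i,f_j)\geq n_Pn_Q-CM^{3/2}$. Hence
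\begin{equation}\label{one}
\sum_{i,j}L_G(e_i,f_j)\geq c\,n_Pn_Q-C\varepsilon M^{3/2}.
\end{equation}

2. \emph{The positive quadratic term.} For a bilinear map $\Phi$ with values in $H$, write
\[
\|\Phi\|_{e,f}=\Bigl(\sum_{i,j}|\Phi(e_i,f_j)|^2\Bigr)^{1/2}.
\]
The first two terms in \eqref{GV} have $\|\cdot\|_{e,f}\leq C\sqrt M$, because
\[
\sum_{i,j}|{\rm d}V(e_i)f_j|^2\leq2\sum_i|{\rm d}V(e_i)|^2\leq CM .
\]
In the third term write $({\rm d}V)^\ast=B^\ast+F_V^\ast$. The part with $F_V^\ast$ has $\|\cdot\|_{e,f}\leq C$ by \eqref{frame}. Since $|e_i\odot f_j|^2\geq\frac12|e_i|^2|f_j|^2\geq\frac18$, the part with $B^\ast$ has $\|\cdot\|_{e,f}\geq M/\sqrt{32}\geq M/6$ by \eqref{B}. Thus
\[
\|\Gamma_V\|_{e,f}\geq\frac M{12}-C\sqrt M .
\]
On the other hand, $\|\Gamma_{W\otimes W}\|_{e,f}\leq C\sqrt M$ by \eqref{GW} and \eqref{aux}. Since $G^{-1}\geq\frac12$,
\begin{equation}\label{two}
\sum_{i,j}\langle G^{-1}\Gamma_G(e_i,f_j),\Gamma_G(e_i,f_j)\rangle\geq\frac{\varepsilon^2M^2}{300}-C\varepsilon^2M^{3/2}.
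\end{equation}

3. \emph{The trace term.} The last term of \eqref{R} sums to $-\langle G^{-1}h_P,h_Q\rangle$, where $h_P=\sum_i\Gamma_G(e_i,e_i)$ and $h_Q=\sum_j\Gamma_G(f_j,f_j)$. By \eqref{HS} and \eqref{B},
\[
\sum_i|{\rm d}V(e_i)e_i|\leq\sqrt{2M}\Bigl(\sum_i|Be_i+F_Ve_i|^2\Bigr)^{1/2}\leq C\bigl(\sqrt{Mn_P}+\sqrt M\bigr),
\]
and $|({\rm d}V)^\ast(\sum_ie_i\otimes e_i)|\leq C\sqrt M$ by \eqref{frame}. By \eqref{GW} and \eqref{aux},
\[
\Bigl|\sum_i\Gamma_{W\otimes W}(e_i,e_i)\Bigr|\leq C\bigl(n_P+\sqrt M\bigr)\leq C\bigl(\sqrt{Mn_P}+\sqrt M\bigr).
\]
Therefore $|h_P|\leq C\varepsilon(\sqrt{Mn_P}+\sqrt M)$. The same holds for $Q$, and so
\begin{equation}\label{three}
|\langle G^{-1}h_P,h_Q\rangle|\leq C\varepsilon^2\bigl(M\sqrt{n_Pn_Q}+M^{3/2}\bigr).
\end{equation}

Combining \eqref{one}, \eqref{two} and \eqref{three}, we obtain a universal $C_1\geq1$ such that
\[
\Sc_G(P,Q)\geq\frac{\varepsilon^2M^2}{300}+c\,n_Pn_Q-C_1\varepsilon^2M\sqrt{n_Pn_Q}-C_1\varepsilon M^{3/2}.
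\]
Now take $\varepsilon$ and $c$ as in the statement, and take $M_0$ so large that $c\leq\varepsilon\leq\frac1{18}$ for $M\geq M_0$. Since
\[
C_1M\sqrt{n_Pn_Q}\leq\frac{M^2}{600}+150\,C_1^2n_Pn_Q,
\]
we conclude that
\[
\Sc_G(P,Q)\geq\frac{\varepsilon^2M^2}{600}-C_1\varepsilon M^{3/2}=1200\,C_1^2M\geq M.\tag*{$\square$}
\]

Every point $\xi$ of the model $G^0$ is the origin of the model $G^\xi$. So this already settles the case of the flat $H$ in \S1.B$_1$, with the metric $G^0/(1-9\varepsilon)$.

\section{Transplanting the model to $(X,g)$}\label{trans}

By the Eells--Elworthy theorem \cite{EE}, \emph{every Hilbert manifold is diffeomorphic to an open subset of $H$}. So let $X\subset H$ be open, and write
\[
g_x(a,b)=\langle T_xa,T_xb\rangle,
\]
where the invertible operator $T_x=g_x^{1/2}$ depends smoothly on $x$. Derivatives on $X$ are those of the linear structure of $H$, and their norms at $x$ are taken over the $g_x$-unit vectors. Let $0<\delta\leq1$, to be specified in \S4.D.

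\head{4.A. Partitions of unity.} \emph{Let a neighbourhood $U_x$ be assigned to each $x\in X$. Then there are points $x_1,x_2,\ldots\in X$ and a smooth locally finite partition of unity $\rho_j$, where $\operatorname{supp}\rho_j\subset U_{x_j}$ and where each $\rho_j$ has bounded first and second derivatives.}

In fact, choose balls $B(x,3r_x)\subset U_x$ on which $T^{-1}$ is bounded. Countably many of the balls $B(x,r_x)$, say $B_j=B(x_j,r_{x_j})$, cover $X$. Let $0\leq\varphi_j\leq1$ be a smooth function of $|x-x_j|^2$ which equals one on $B_j$ and vanishes outside $B(x_j,2r_{x_j})$. Set $\rho_j=\varphi_j\prod_{i<j}(1-\varphi_i)$. On $B_j$, the functions $\rho_i$ with $i>j$ vanish and the others add up to one.

\head{4.B. Slow scale functions.} \emph{For every continuous function $\Lambda\geq1$ on $X$ there is a smooth function $\lambda\geq\Lambda$ such that}
\[
\|{\rm d}\lambda\|\leq\delta\lambda^2,\qquad\|{\rm d}^2\lambda\|\leq\delta\lambda^3 .
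\]

To see this, apply \S4.A to neighbourhoods on which $\Lambda$ is bounded. If the constants $c_j>0$ are small enough, then $\psi=\sum c_j\rho_j$ satisfies $0<\psi\leq1/\Lambda$ and $\|{\rm d}\psi\|,\|{\rm d}^2\psi\|\leq\delta/3$. Take $\lambda=1/\psi$, for which ${\rm d}\lambda=-\lambda^2{\rm d}\psi$ and ${\rm d}^2\lambda=2\lambda^3{\rm d}\psi\otimes{\rm d}\psi-\lambda^2{\rm d}^2\psi$.

\head{4.C. Isometries modulo finite rank.} \emph{There is a smooth map $u\colon X\to H$ such that
\[
{\rm d}u_x\circ T_x^{-1}=1+E(x)+F(x),
\]
where $\|E(x)\|\leq\delta$ and where $F$ is a smooth map from $X$ to the space of Hilbert--Schmidt operators on $H$.}

Indeed, apply \S4.A to $U_x=\{x'\in X\colon\|T_xT_{x'}^{-1}-1\|<\delta\}$ and let $u(x)=\sum_j\rho_j(x)T_{x_j}(x-x_j)$. Then
\[
E(x)=\sum_j\rho_j(x)\bigl(T_{x_j}T_x^{-1}-1\bigr),\qquad
F(x)a=\sum_j{\rm d}\rho_j(T_x^{-1}a)\,T_{x_j}(x-x_j),
\]
and $F$ is a locally finite sum of smooth fields of rank one operators.

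\medskip
We have no control over the norm or the rank of $F$. This is where the parameters $y_n$ enter. We put $y=F/\delta$, which forces the tail maps to work only in those coordinates where $F$ is small.

\head{4.D. Proof of \S1.A.} Fix $M\geq M_0$ and let $\varepsilon$, $c$ and $k$ be as in \S3.B. Let $F_n(x)\in K'$ be the $n$-th component of $F(x)\colon H\to K\oplus K\oplus\cdots$, and put $y_n=F_n/\delta$. Since $\sum_n|F_n|^2=|F|^2$, this defines a smooth map $y\colon X\to K'\oplus K'\oplus\cdots$.

Choose a continuous function $\Lambda\geq1$ such that $\Lambda^2\geq4M\sigma$ and
\[
\delta\Lambda\geq\|{\rm d}^2u\|+\|{\rm d}y\|+\|{\rm d}^2y\|+\bigl(\|{\rm d}T\|+\|{\rm d}^2T\|\bigr)\|T^{-1}\| .
\]
Take $\lambda\geq\Lambda$ from \S4.B, and define
\[
z=(\lambda u,y)\colon\ X\to Z,\qquad\widehat G_x(a,b)=\bigl\langle\bigl(1+k(z(x))\bigr)T_xa,T_xb\bigr\rangle .
\]
This is a Riemannian metric on $X$, and $(1-9\varepsilon)g\leq\widehat G\leq(1+9\varepsilon)g$.

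Fix $x_0\in X$. Write $\lambda_0$, $T_0$ and $z^0=(w^0,y^0)$ for the values of $\lambda$, $T$ and $z$ at $x_0$, and introduce the affine coordinate $\xi$ by
\[
x=x_0+\lambda_0^{-1}T_0^{-1}\xi .
\]
We shall compare the 2-jets of the metrics $\lambda_0^2\widehat G$ and $G^{z^0}$ at $\xi=0$. Let $[\,\cdot\,]$ be the seminorm at $z^0$, and let $z'$ and $z''$ be the $\xi$-derivatives of $z$ at $\xi=0$. Let $a,b\in H$ be unit vectors, so that $\hat a=T_0^{-1}a$ and $\hat b=T_0^{-1}b$ are $g$-unit vectors.

\smallskip
1. \emph{The first derivative of $z$.} We have
\[
z'(a)-a=\bigl(Ea+Fa+\lambda_0^{-2}{\rm d}\lambda(\hat a)\,w^0,\ \ \lambda_0^{-1}{\rm d}y(\hat a)\bigr).
\]
The terms $Ea$ and $\lambda_0^{-1}{\rm d}y(\hat a)$ have norms $\leq\delta$. The $n$-th components of the other two terms are bounded by $\delta|z^0_n|$, because $|F_na|\leq\delta|y_n^0|$ and $\lambda_0^{-2}|{\rm d}\lambda(\hat a)|\leq\delta$. By \eqref{semi},
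\[
[z'(a)-a]\leq C\delta,\qquad\text{and also}\qquad[{\rm d}u(\hat a)]=[a+Ea+Fa]\leq C .
\]

2. \emph{The second derivative of $z$.} The $y$-part of $z''(a,b)$ is $\lambda_0^{-2}{\rm d}^2y(\hat a,\hat b)$, which has norm $\leq\delta$. The $w$-part is
\[
\lambda_0^{-1}{\rm d}^2u(\hat a,\hat b)+\lambda_0^{-2}\bigl({\rm d}\lambda(\hat a)\,{\rm d}u(\hat b)+{\rm d}\lambda(\hat b)\,{\rm d}u(\hat a)\bigr)+\lambda_0^{-3}{\rm d}^2\lambda(\hat a,\hat b)\,w^0 .
\]
The first term has norm $\leq\delta$. The second has seminorm $\leq C\delta$ by step~1. The $n$-th component of the third is bounded by $\delta|z_n^0|$. Hence
\[
[z''(a,b)]\leq C\delta .
\]

3. \emph{The metric.} By \S2.B and \eqref{size}, the derivatives of $k$ at $z^0$ satisfy $|{\rm d}k(v)|\leq C[v]$ and $|{\rm d}^2k(v,v')|\leq C[v][v']$ for all $v,v'\in Z$. By the chain rule and steps 1 and~2, the maps
\[
\xi\mapsto k(z(x(\xi)))\qquad\text{and}\qquad\xi\mapsto k(z^0+\xi)
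\]
agree at $\xi=0$, and their first and second derivatives there differ by at most $C\delta$. In the coordinate $\xi$,
\[
\lambda_0^2\widehat G=S^\ast\bigl(1+k(z(x(\xi)))\bigr)S,\qquad S(\xi)=T_{x(\xi)}T_0^{-1}.
\]
Here $S(0)=1$, and the first two derivatives of $S$ at $0$ have norms $\leq\delta$ by the choice of $\Lambda$. So the metrics $\lambda_0^2\widehat G$ and $G^{z^0}$ agree at $0$, and their first two derivatives there differ by at most $C\delta$ in the operator norm.

\smallskip
The first two derivatives of $G^{z^0}$ are bounded by $C$. Hence formula \eqref{R} shows that the curvatures $R(e,f)$ of the two metrics differ by at most $C_2\delta$ on unit vectors $e$, $f$, where $C_2\geq1$ is universal. Take $\delta=1/(2C_2M)$. Then, by \S3.B, all $M$-planes $P$, $Q$ at $x_0$ satisfy
\[
\Sc_{\widehat G}(P,Q)=\lambda_0^2\Sc_{\lambda_0^2\widehat G}(P,Q)\geq\lambda_0^2\bigl(M-C_2\delta M^2\bigr)=\tfrac12\lambda_0^2M\geq2\sigma(x_0)M^2 .
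\]

Let $G=\widehat G/(1-9\varepsilon)$. Since $9\varepsilon\leq\frac12$,
\[
g\leq G\leq(1+36\varepsilon)g\qquad\text{and}\qquad\Sc_G(P,Q)\geq\sigma M^2,
\]
where $36\varepsilon=C_0/\sqrt M$ for a universal $C_0$.

Finally, let $P$ and $Q$ have dimensions $p,q\geq M$, and fix orthonormal bases in them. Then $\Sc_G(P,Q)/pq$ is the average of $\Sc_G(P',Q')/M^2$ over the coordinate $M$-planes $P'\subset P$ and $Q'\subset Q$. So it is at least $\sigma$.\hfill$\square$

\section{Remarks and questions}

\noindent{\bfseries 5.A. Decay of the error term.} Question~II in \cite[Section~7]{Gr} singles out the metrics which differ from an infinite product metric by an error $\Delta_{ij}$ that decays for $i,j\to\infty$. The metric $\widehat G$ in \S4.D has the same curvature bound as $G$. In every $g$-orthonormal basis, its error $\Delta=\widehat G-g$ satisfies
\[
\sum_{i,j}\Delta_{ij}(x)^2\leq81\varepsilon^2=O(1/M)\qquad\text{at all }x\in X .
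\]
So square summability of the error, even with a uniformly small sum, implies no upper bound on $\inf\Sc_M$. The rate of decay in our construction is not uniform in $x$. For a flat $g$ this is unavoidable: if $\Delta$ and its first two derivatives were uniformly small on remote coordinates, the planes spanned by these coordinates would be almost flat.

\head{5.B. Questions.}
\begin{enumerate}\itemsep=0pt
\item[(i)] What is the least $M$ for which $H$ carries a metric greater than the flat one with $\Sc_M\geq1$? It is finite by \S1.A and it is at least $3$ by \S1.C.
\item[(ii)] Let $\varepsilon_M$ be the infimum of those $\varepsilon$ for which $H$ carries a metric with $g_{\rm flat}\leq G\leq(1+\varepsilon)g_{\rm flat}$ and $\Sc_M(G)\geq1$. By \S1.A, $\varepsilon_M=O(M^{-1/2})$. Is $\varepsilon_M>0$, and is $-\frac12$ the correct exponent? We prove no lower bound. Such a bound would be an infinite dimensional form of the Geroch theorem which is compatible with \S1.A.
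\item[(iii)] Does \S1.A have relative and parametric versions? For instance, can any two metrics with $\Sc_M>0$ on a Hilbert manifold be joined by a path of such metrics when $M$ is large?
\end{enumerate}

\end{document}
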